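\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}[2]{\bar{c}_{#1,#2}}

\title[The Chern class for $K_3$: a short proof and a correction]{The Chern class for $K_3$ and the cyclic quantum dilogarithm: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K$-theory, Bloch group, Chern class}
\subjclass{19F99, 20G10}

\begin{document}

\begin{abstract}
We evaluate the Chern class map $c_\zeta$ on the element $\eta_\zeta$ of Calegari, Garoufalidis and Zagier by squaring a single $2$-cocycle. The value is $\zeta^{-2}$, and not $\zeta$ as stated by Hutchinson. Consequently the cyclic quantum dilogarithm map is $R_\zeta=c_\zeta^{-1}$ rather than $c_\zeta^2$. The sign depends on conventions, but the discrepancy by a factor of $2$ does not.
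\end{abstract}

\maketitle

\section{Introduction}

Fix an odd integer $N>1$ and a root of unity $\zeta$ of order $N$. For a number field $F$ with $\mu_N(F)=\{1\}$, Calegari, Garoufalidis and Zagier (\cite{cgz}) study two homomorphisms
\[
R_\zeta,\ c_\zeta:K_3(F)/N\to F(\zeta)^\times/(F(\zeta)^\times)^N.
\]
The first comes from the cyclic quantum dilogarithm and the second from Soul\'e's \'etale Chern class. They prove that $R_\zeta=c_\zeta^\gamma$ for a universal exponent $\gamma\in(\Z/N)^\times$. They conjecture that $\gamma$ is a power of $2$ up to sign, and suggest more optimistically that $\gamma=2$. They also construct an element $\eta_\zeta\in K_3(\Q(\zeta+\zeta^{-1}))/N$ with $R_\zeta(\eta_\zeta)=\zeta^2$, so that $\gamma$ is determined by $c_\zeta(\eta_\zeta)$. The main theorem of Hutchinson's paper (\cite[Theorem 3.1]{hut}) asserts that $c_\zeta(\eta_\zeta)=\zeta$ when $N$ is a prime power, and hence that $\gamma=2$.

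We give a much shorter calculation of $c_\zeta(\eta_\zeta)$, valid for every odd $N$. It does not prove the theorem as printed in \cite{hut}: it shows that \emph{the printed statement is false for $N>3$}. The correct formula (Theorem \ref{thm:main}) is
\[
c_\zeta(\eta_\zeta)=\zeta^{-2},
\]
which gives $\gamma=-1$. This confirms the conjecture that $\pm\gamma$ is a power of $2$, but not the guess $\gamma=2$. The two formulas of \cite{hut} become true as written if $c_\zeta$ is replaced by $c_\zeta^{-1/2}$.

The argument of \cite{hut}, following a suggestion in \cite{cgz}, compares $\eta_\zeta$ with the product $\zeta*\beta$, where $\beta$ is the Bott element, and then applies Soul\'e's multiplication formula. Our proof uses neither the Bott element nor any product in $K$-theory. The element $\eta_\zeta$ comes from a representation $\chi\oplus\chi^{-1}$ of a cyclic group. The second Chern class of this representation is $-c_1(\chi)^2$, and $c_1(\chi)$ is a sum of two explicit terms. The answer is the cross term of the square. The technique is classical: splitting into characters of cyclic groups is how Quillen computes characteristic classes over finite fields (\cite{quillen}), and is also the usual way to evaluate the Cheeger--Chern--Simons class on a cyclic subgroup of $\SL_2(\mathbb{C})$. The homological description of $\eta_\zeta$ is taken from \cite{hut}, which builds on \cite{hut13} and \cite{cgz}.

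Section \ref{sec:review} recalls the definition of the Chern classes. Section \ref{sec:eta} defines $\eta_\zeta$ and states the theorem, and section \ref{sec:proof} proves it. Section \ref{sec:bott} is not needed for the proof. There we locate the error in \cite{hut} and check that the argument of that paper, once repaired, also gives $\zeta^{-2}$. As in \cite{hut}, all facts about $R_\zeta$ are quoted from \cite{cgz}; they are used only in Corollary \ref{cor:gamma}.

\section{Review of background and conventions}\label{sec:review}

We use inhomogeneous (bar) chains and cochains. Cup products are written by juxtaposition, so that for trivial coefficients
\[
(ab)(g_1,\ldots,g_{p+q})=a(g_1,\ldots,g_p)\,b(g_{p+1},\ldots,g_{p+q}).
\]

\subsection{The cohomology of a cyclic group}
Let $C=\langle t\rangle$ have order $N$, and put
\[
\alpha_3:=\sum_{j=0}^{N-1}[t|t^j|t].
\]
This is an integral cycle, since its boundary $\sum_j([t^j|t]-[t^{j+1}|t]+[t|t^{j+1}]-[t|t^j])$ telescopes. We use the same symbol for a cycle or cocycle and for its class.

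Define $\nu:C\to\Z$ by $\nu(t^j)=j$ for $0\leq j<N$. The formulas
\[
x(g):=\nu(g),\qquad y(g,g'):=\frac{\nu(g)+\nu(g')-\nu(gg')}{N},
\]
read modulo $N$, define a class $x\in H^1(C,\Z/N)$ and its Bockstein $y\in H^2(C,\Z/N)$. For $0\le j<N$, the value $y(t^j,t)$ is $1$ if $j=N-1$ and $0$ otherwise. Hence
\begin{equation}\label{eq:pair}
\langle xy,\alpha_3\rangle=\sum_{j=0}^{N-1}x(t)\,y(t^j,t)=1.
\end{equation}

\subsection{Chern classes of representations}
Let $E$ be a field of characteristic $0$ containing $\zeta$, and let $\Gamma:=\mathrm{Gal}(\bar E/E)$. We identify the trivial $\Gamma$-module $\mu_N^{\otimes i}$ with $\Z/N$ by means of the generator $\zeta^{\otimes i}$. The Kummer isomorphism then reads
\[
E^\times/(E^\times)^N\cong H^1(\Gamma,\Z/N),\quad a\mapsto\kappa_a,
\qquad\text{where }\sigma(a^{1/N})=\zeta^{\kappa_a(\sigma)}a^{1/N}.
\]

A representation $\rho:G\to\GL_r(E)$ of a discrete group has Chern classes $c_i(\rho)\in H^{2i}(E,G;\Z/N)$, due to Grothendieck (\cite{groth}; see also \cite[II]{soule}). Here $H^\bullet(E,G;-)$ is the equivariant \'etale cohomology of $\mathrm{Spec}(E)$ for the trivial action of $G$. When $G$ is finite, it is the continuous cohomology of $\Gamma\times G$. We need only the defining properties of these classes:
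\begin{enumerate}
\item[(C1)] They depend only on the isomorphism class of $\rho$ and are natural in $G$.
\item[(C2)] The total class $c=1+c_1+c_2+\cdots$ satisfies $c(\rho\oplus\rho')=c(\rho)c(\rho')$.
\item[(C3)] For a character $\chi:G\to E^\times$ we have $c(\chi)=1+\delta\chi$. Here $\chi$ is regarded as a class in $H^1(E,G;\bar E^\times)$, and $\delta$ is the connecting homomorphism of the Kummer sequence $1\to\mu_N\to\bar E^\times\to\bar E^\times\to1$.
\end{enumerate}

\subsection{Chern classes in $K$-theory}
The K\"unneth map gives a slant product
\[
H^m(E,G;\Z/N)\times H_n(G,\Z/N)\to H^{m-n}(\Gamma,\Z/N),\qquad (c,z)\mapsto c/z,
\]
which is bilinear and natural in $G$. For classes $a$ and $b$ inflated from $\Gamma$ and $G$ respectively, it is given by
\begin{equation}\label{eq:slant}
(ab)/z=\begin{cases}\langle b,z\rangle\,a,&\deg b=n,\\ 0,&\deg b\neq n.\end{cases}
\end{equation}

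Let $h:K_n(E;\Z/N)\to H_n(\GL(E),\Z/N)$ be the Hurewicz map, and let $n=2i-k$. Soul\'e's Chern class $\ch{i}{k}:K_n(E;\Z/N)\to H^k(\Gamma,\Z/N)$ is defined by $\ch{i}{k}(u):=c_i(\mathrm{id}_r)/h(u)$, where $\mathrm{id}_r$ is the standard representation of $\GL_r(E)$ and $r$ is large (\cite[II.2.3]{soule}). So, by naturality, for any representation $\rho$ of $G$ and any $z\in H_n(G,\Z/N)$,
\begin{equation}\label{eq:def}
h(u)=\rho_*z\quad\Longrightarrow\quad\ch{i}{k}(u)=c_i(\rho)/z.
\end{equation}

Now let $E=F(\zeta)$. The map $c_\zeta$ of \cite{cgz} and \cite{hut} is $\ch{2}{1}$ over $F$, followed by restriction to $H^1(E,\mu_N^{\otimes2})\cong E^\times/(E^\times)^N\otimes\mu_N$ and by $a\otimes\zeta\mapsto a$. Chern classes commute with extension of the field. Thus, if $\bar u\in K_3(E;\Z/N)$ denotes the image of $u\in K_3(F)/N$, then
\begin{equation}\label{eq:czeta}
c_\zeta(u)=a\quad\Longleftrightarrow\quad\ch{2}{1}(\bar u)=\kappa_a.
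\end{equation}

\begin{rem}\label{rem:sign}
Other sign conventions for the slant product can replace $c_\zeta$ by $c_\zeta^{-1}$. We check in section \ref{sec:bott} that our sign is the one required by the normalizations and the multiplication formula quoted in \cite{hut}.
\end{rem}

\section{The element $\eta_\zeta$}\label{sec:eta}

From now on $F:=\Q(\zeta+\zeta^{-1})$ and $E:=\Q(\zeta)$. The matrix
\[
t:=\begin{bmatrix}0&1\\-1&\zeta+\zeta^{-1}\end{bmatrix}\in\SL_2(F)
\]
has the distinct eigenvalues $\zeta$ and $\zeta^{-1}$. So $C:=\langle t\rangle$ has order $N$, and over $E$ the inclusion $\rho:C\to\SL_2(F)$ is isomorphic to $\chi\oplus\chi^{-1}$, where $\chi(t):=\zeta$.

The Hurewicz map $K_3(F)\to H_3(\SL(F),\Z)$ is surjective with kernel killed by $2$ (\cite[Corollary 5.2]{suslin}), so it is an isomorphism modulo $N$. Following \cite[section 3]{hut}, we let $\eta_\zeta\in K_3(F)/N$ be the element corresponding to $\rho_*\alpha_3$. Its image $\bar\eta_\zeta\in K_3(E;\Z/N)$ therefore satisfies
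\begin{equation}\label{eq:eta}
h(\bar\eta_\zeta)=(\chi\oplus\chi^{-1})_*\alpha_3\quad\text{in }H_3(\GL(E),\Z/N).
\end{equation}

\begin{thm}\label{thm:main}
For every odd $N>1$ we have $c_\zeta(\eta_\zeta)=\zeta^{-2}$. In other words,
\[
\ch{2}{1}(\bar\eta_\zeta)=\zeta^{-2}\otimes\zeta\in E^\times/(E^\times)^N\otimes\mu_N.
\]
\end{thm}

Before giving the proof, we note its consequences. The class of $\zeta$ in $E^\times/(E^\times)^N$ has order exactly $N$. Indeed, if $\zeta^k=a^N$ with $a\in E$, then $a$ is a root of unity in $\Q(\zeta)$, so $\zeta^{2k}=a^{2N}=1$ and $N$ divides $k$. Hence the formula $c_\zeta(\eta_\zeta)=\zeta$ holds only for $N=3$. With the opposite sign convention it holds for no $N>1$.

To pass to $R_\zeta$, we quote the same three results as \cite{hut} does.
\begin{enumerate}
\item Suslin's isomorphism $K_3(F)/N\cong B(F)/N$ with the Bloch group, normalized as in \cite{hut}, takes $\eta_\zeta$ to the element of the same name in \cite{cgz} (\cite[section 6.4]{hut13}, \cite[Lemma 5.1]{cgz}).
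\item $R_\zeta(\eta_\zeta)=\zeta^2$ (\cite[Theorem 7.4]{cgz}).
\item There is a $\gamma\in(\Z/N)^\times$ such that $R_\zeta=c_\zeta^\gamma$ on $K_3(L)/N$ for every number field $L$ for which $N$ is prime to the integer $M_L$ of \cite{cgz}. It satisfies $R_\zeta(\eta_\zeta)=c_\zeta(\eta_\zeta)^\gamma$ (\cite[Theorem 1.6, sections 1.2 and 5]{cgz}).
\end{enumerate}

\begin{cor}\label{cor:gamma}
The exponent $\gamma$ is $-1$; that is, $R_\zeta=c_\zeta^{-1}$.
\end{cor}

\begin{proof}
We have $\zeta^2=\zeta^{-2\gamma}$ in $E^\times/(E^\times)^N$, where $\zeta$ has odd order $N$.
\end{proof}

\section{The Chern class of a character}\label{sec:proof}

Write $\kappa:=\kappa_\zeta$, and inflate $\kappa$, $x$ and $y$ to $\Gamma\times C$.

\begin{lem}\label{lem:c1}
$c_1(\chi)=\kappa x+y$ in $H^2(\Gamma\times C,\Z/N)$.
\end{lem}

\begin{proof}
Choose $\xi\in\bar E$ with $\xi^N=\zeta$, so that $\sigma(\xi)=\zeta^{\kappa(\sigma)}\xi$ for $\sigma\in\Gamma$. The cochain $(\sigma,g)\mapsto\xi^{\nu(g)}$ has $N$th power $\chi$. By (C3), its coboundary represents $c_1(\chi)$. The value of this coboundary on the pair $(\sigma,g),(\sigma',g')$ is
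\[
\sigma\bigl(\xi^{\nu(g')}\bigr)\,\xi^{-\nu(gg')}\,\xi^{\nu(g)}
=\zeta^{\kappa(\sigma)x(g')+y(g,g')}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (C3), $c_1(\chi^{-1})=-c_1(\chi)$. So (C2), Lemma \ref{lem:c1} and graded commutativity give
\[
c_2(\chi\oplus\chi^{-1})=-(\kappa x+y)^2=\kappa^2x^2-2\kappa\,xy-y^2.
\]
The classes $x^2$, $xy$ and $y^2$ have degrees $2$, $3$ and $4$. By \eqref{eq:slant}, only the middle term contributes to the slant product with $\alpha_3$. Hence, by \eqref{eq:eta}, \eqref{eq:def} and \eqref{eq:pair},
\[
\ch{2}{1}(\bar\eta_\zeta)=c_2(\chi\oplus\chi^{-1})/\alpha_3=-2\,\langle xy,\alpha_3\rangle\,\kappa=-2\kappa.
\]
By \eqref{eq:czeta}, this says that $c_\zeta(\eta_\zeta)=\zeta^{-2}$.
\end{proof}

\section{Comparison with the Bott element}\label{sec:bott}

Since Theorem \ref{thm:main} contradicts \cite{hut}, we confirm the factor $2$ by a second calculation, which involves no Chern classes. In this section all homology has coefficients in $\Z/N$.

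Put $\alpha_0:=1$, $\alpha_1:=[t]$ and $\alpha_2:=\sum_{j=0}^{N-1}[t|t^j]$; the last is a cycle modulo $N$. Each $H_r(C)$ is free of rank one over $\Z/N$, and $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ are dual to $1,x,y,xy$. Since $N$ is odd, $x^2=0$. Dualizing the cup product, we see that $\alpha_1$ and $\alpha_2$ are primitive for the diagonal $\Delta$, and that
\begin{equation}\label{eq:coprod}
\Delta_*\alpha_3=\alpha_3\otimes1+\alpha_2\otimes\alpha_1+\alpha_1\otimes\alpha_2+1\otimes\alpha_3.
\end{equation}

Direct sum of matrices makes $X:=B\GL(E)^+$ a homotopy commutative $H$-group. We denote by a dot the resulting graded commutative product on $H_\bullet(X)=H_\bullet(\GL(E))$. Let $a_r:=\chi_*\alpha_r\in H_r(X)$. The element $\zeta\in K_1(E)$ has Hurewicz image $a_1$. The Bott element $\beta\in K_2(E;\Z/N)$ is the image under $\chi$ of $\alpha_2\in H_2(C)\cong\pi_2(BC;\Z/N)$, so $h(\beta)=a_2$.

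\begin{prop}\label{prop:bott}
We have $h(\zeta*\beta)=a_3-a_1\cdot a_2$ and $h(\bar\eta_\zeta)=2\,h(\zeta*\beta)$.
\end{prop}

\begin{proof}
The product in $K$-theory is induced by Loday's map $X\wedge X\to X$ (\cite{loday}; see also \cite[IV.1]{weibel}). Let $f:BC\times BC\to X$ be its pullback along $\chi$ in both variables, and let $w:=\alpha_1\times\alpha_2$. Then $h(\zeta*\beta)=f_*w$. Write $\chi_1,\chi_2$ for the composites of $\chi$ with the two projections of $C\times C$. By the construction of Loday's map,
\[
f+(\chi_1\oplus\chi_2)\simeq\chi_1\otimes\chi_2
\]
on finite subcomplexes of $BC\times BC$, where $+$ is the addition of $X$.

We evaluate both sides on $w$. We have
\[
\Delta_*w=w\otimes1+(\alpha_1\times1)\otimes(1\times\alpha_2)+(1\times\alpha_2)\otimes(\alpha_1\times1)+1\otimes w.
\]
Since $f$ factors through the smash product, $f_*$ kills $\alpha_1\times1$ and $1\times\alpha_2$. So the left side gives $f_*w+a_1\cdot a_2$. The right side gives the image under $\chi_*$ of the shuffle product of $\alpha_1$ and $\alpha_2$. As in \cite[Corollary 2.2]{hut}, this product is
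\[
\sum_j\bigl([t|t|t^j]-[t|t|t^j]+[t|t^j|t]\bigr)=\alpha_3.
\]
This proves the first formula.

Inversion on $C$ negates $x$, and hence also its Bockstein $y$. So $(\chi^{-1})_*$ sends $\alpha_1,\alpha_2,\alpha_3$ to $-a_1,-a_2,a_3$. By \eqref{eq:eta} and \eqref{eq:coprod},
\[
h(\bar\eta_\zeta)=a_3-a_2\cdot a_1-a_1\cdot a_2+a_3=2(a_3-a_1\cdot a_2).\qedhere
\]
\end{proof}

Lemma \ref{lem:c1} and \eqref{eq:def} give $\ch{1}{1}(\zeta)=\kappa$ and $\ch{1}{0}(\beta)=1$, the latter corresponding to $\zeta\in\mu_N$. These are the normalizations used in \cite{hut}. When $N$ is a prime power, Soul\'e's multiplication formula (\cite[II.3, Th\'eor\`eme 1]{soule}) gives
\[
\ch{2}{1}(\zeta*\beta)=-\ch{1}{1}(\zeta)\,\ch{1}{0}(\beta)=-\kappa.
\]
Since $\ch{2}{1}$ factors through $h$, Proposition \ref{prop:bott} yields $\ch{2}{1}(\bar\eta_\zeta)=-2\kappa$, in agreement with Theorem \ref{thm:main}.

\begin{rem}
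The factor $2$ is lost in \cite[Corollary 4.5]{hut}, which states that $h(\zeta*\beta)=a_3$. There the product is computed from the tensor product $\chi_1\otimes\chi_2$ alone, without subtracting $\chi_1\oplus\chi_2$. One can also see directly that this formula fails. The class $a_3$ comes from $\GL_1(E)$ and $c_2(\chi)=0$, so the formula would force $\ch{2}{1}(\zeta*\beta)=0$, contrary to \cite[Corollary 4.2]{hut}.

The difference in sign arises in the proof of \cite[Lemma 4.1]{hut}, where $-a\cup\zeta$ is identified with $a\otimes\zeta$. If that identification is adopted as a convention, our results read $c_\zeta(\eta_\zeta)=\zeta^2$ and $R_\zeta=c_\zeta$.
\end{rem}

\end{document}
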